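\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\title{Critically good reduction without separability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Teo}{Theorem}[section]
\newtheorem{Lemma}[Teo]{Lemma}
\newtheorem{Cor}[Teo]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Teo]{Definition}
\newtheorem{Ex}[Teo]{Example}
\newtheorem{Rem}[Teo]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PL}{\mathbb{P}^1}
\newcommand{\Ram}{\mathcal{R}_{\Phi}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\begin{abstract}
Let $\Phi$ be an endomorphism of degree $d$ of the projective line over a number field, and let $v$ be a place above $p$, with $v(p)=1$. Canci, Peruginelli and Tossici proved that critically good reduction at $v$ implies simple good reduction when the reduced map $\Phi_v$ is separable. We remove all assumptions on $\Phi_v$. If $\Phi$ has critically good reduction and at least three ramification points, we show that $\Phi_v$ is not constant and that
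$$v(\Res\Phi)\le(2d-1)n+(d-p^n-1)(1+p^{-1}+\dots+p^{1-n}),$$
where $p^n$ is the inseparable degree of $\Phi_v$. For $n=0$ the right side is zero. The coefficient of $d$ is best possible for all $p$ and $n$, and for odd $p$ the bound is attained for every $n$. We also give a sharp bound in the converse direction, and we determine the pairs $(p,d)$ for which each implication holds without separability.
\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a number field and $v$ a finite place of $K$, extended to $\overline\Q$. Write $O_v$ for its valuation ring, $k(v)$ for its residue field and $p$ for the characteristic of $k(v)$. We normalize $v$ by $v(p)=1$, and a subscript $v$ denotes reduction.

Let $\Phi=[F:G]$ be an endomorphism of $\PL$ of degree $d\ge2$ defined over $K$. We always take the forms $F,G$ to be \emph{$v$-reduced}: their coefficients lie in $O_v$ and one of them is a unit. The reduced map $\Phi_v$ is obtained from $[F_v:G_v]$ by cancelling common factors. Let $\Ram\subset\PL(\overline\Q)$ be the set of ramification points, and let $e_c$ be the ramification index at $c$. We compare two notions of good reduction, the second of which is due to Szpiro and Tucker \cite{SzT}.

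\begin{Def}
The map $\Phi$ has \emph{simple good reduction} (S.G.R.) at $v$ if $\deg\Phi_v=d$. It has \emph{critically good reduction} (C.G.R.) at $v$ if both of the following hold:
\begin{itemize}
\item[(R)] distinct points of $\Ram$ have distinct reductions;
\item[(B)] distinct points of $\Phi(\Ram)$ have distinct reductions.
\end{itemize}
\end{Def}

Szpiro and Tucker proved a Shafarevich theorem for maps with at least three ramification points and C.G.R. outside a finite set of places. They also showed that C.G.R. implies S.G.R. under some genericity assumptions. Canci, Peruginelli and Tossici weakened these assumptions to a single one.

\begin{Teo}[\cite{CPT}]\label{CPT}
If $\Phi_v$ is separable, then $\Phi$ has C.G.R. at $v$ if and only if it has S.G.R. at $v$ and satisfies {\rm(B)}.
\end{Teo}

Their examples show that both implications can fail when $\Phi_v$ is inseparable. The purpose of this paper is to determine by how much they can fail.

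The failure of S.G.R. is measured by $v(\Res\Phi):=v(\Res(F,G))$, which is zero exactly when $\Phi$ has S.G.R. The collision of two points $c=[x:y]$ and $c'=[x':y']$, written in $v$-reduced coordinates, is measured by $\langle c,c'\rangle:=v(xy'-x'y)$, which is zero exactly when $c_v\ne c'_v$. If $\Phi_v$ is not constant, its \emph{inseparable degree} is the power $q$ of $p$ such that $\Phi_v(x)$ is a separable function of $x^q$. Put
$$\sigma_0=0,\qquad \sigma_n=1+\frac1p+\dots+\frac1{p^{n-1}}\quad(n\ge1).$$

\begin{Teo}\label{main}
Let $\Phi$ be an endomorphism of $\PL$ of degree $d\ge2$ defined over $K$. When $\Phi_v$ is not constant, let $q=p^n$ be its inseparable degree.
\begin{itemize}
\item[a)] If $\Phi$ has C.G.R. at $v$ and $\#\Ram\ge3$, then $\Phi_v$ is not constant.
\item[b)] If $\Phi_v$ is not constant and {\rm(R)} holds, then
\begin{equation}\label{bound}
v(\Res\Phi)\le(2d-1)n+(d-q-1)\sigma_n .
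\end{equation}
\item[c)] If $\Phi$ has S.G.R. at $v$ and {\rm(B)} holds, then for every $c\in\Ram$
$$v(e_c)+\sum_{c'\in\Ram\setminus\{c\}}\langle c,c'\rangle\le n .$$
\end{itemize}
\end{Teo}

The case $n=0$ of b) and c) gives Theorem \ref{CPT}. By a), the bound \eqref{bound} applies to every map with C.G.R. and at least three ramification points. The maps $p^Nx^d$ show that no bound exists for maps with C.G.R. and only two.

For fixed $q$ the right side of \eqref{bound} is linear in $d$, with slope $2n+\sigma_n$. The next theorem shows that this slope can never be lowered, and that for odd $p$ the constant term cannot be lowered either.

\begin{Teo}\label{sharp}
Let $p$ be a prime and $q=p^n$ with $n\ge1$. In each of the following cases there is a map $\Phi$ of degree $d$ over a number field, with $\#\Ram\ge3$, which has C.G.R. at a place $v$ above $p$, reduces to $\Phi_v=x^q$, and has the stated property.
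\begin{itemize}
\item[I)] If $d=(m+1)q$ with $m\ge2$ prime to $p$, then $v(\Res\Phi)\ge(2n+\sigma_n)(d-q)$.
\item[II)] If $p$ is odd and $d=2q+1$, then equality holds in \eqref{bound}.
\end{itemize}
\end{Teo}

We do not determine the largest value of $v(\Res\Phi)$ for each individual $d$. Part c) of Theorem \ref{main} is also sharp, by Example \ref{E2}.

We deduce bounds that do not mention $\Phi_v$, and the exact range in which separability can be dropped from each half of Theorem \ref{CPT}.

\begin{Cor}\label{uniform}
If $\Phi$ has C.G.R. at $v$ and $\#\Ram\ge3$, then $\Res(F,G)$ divides $\lcm(1,\dots,d)^{3d}$ in $O_v$, and
$$v(\Res\Phi)\le 2d\log_pd+2d .$$
For no prime $p$ can the coefficient of $d\log_pd$ be lowered.
\end{Cor}

\begin{Cor}\label{range}
Fix a prime $p$ and $d\ge3$. Consider all maps of degree $d$ with $\#\Ram\ge3$ over all number fields, and all places above $p$.
\begin{itemize}
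\item[a)] C.G.R. always implies S.G.R. if and only if $p\ge d$.
\item[b)] S.G.R. and {\rm(B)} always imply C.G.R. if and only if $p\nmid d$ or $d=3$.
\end{itemize}
\end{Cor}

The theorems of Fulton \cite{Fulton}, Beckmann \cite{Beckmann}, Zannier \cite{Zannier} and Canci \cite{Canci} produce a model of a cover with good and separable reduction. They assume (B) together with a condition on $p$, for instance that $p$ does not divide the order of the monodromy group. The case $p>d$ of Corollary \ref{range} a) can also be derived from them, but they give no estimate when the reduction is bad. Inseparable reduction of maps with exactly three ramification points was studied by Anderson, Bouw, Ejder, Girgin, Karemaker and Manes, who proved Theorem \ref{main} a) for those maps \cite[\S4]{ABE}. We know of no earlier bound like \eqref{bound}. The general problem of bounding a resultant by means of the places of critically bad reduction is raised at the end of \cite{SzT}. Corollary \ref{uniform} bounds the contribution of all the other places.

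Our proof starts from an observation of Szpiro and Tucker: if $\Phi=f/g$, a common zero of $f_v$ and $g_v$ is a double zero of the reduction of $f'g-fg'$. In the inseparable case this reduction vanishes. We use higher Hasse derivatives in its place, choosing one for each power of the maximal ideal. The valuations of these derivatives are familiar from the theory of the different and of the profile function \cite{CTT,Temkin}, and Lemma \ref{DR} is an estimate in the manner of Dwork and Robba \cite{DR}. The examples of Theorem \ref{sharp} come from Heun polynomials. The link between such polynomials, rational maps with prescribed ramification, and critical points of a master function is explained in \cite{Scherbak}. For the values of that function at critical points, see \cite{Varchenko}.

\section{Proof of the main theorem}

The statements of Theorem \ref{main} are unaffected by extending or completing $K$, and by composing $\Phi$ on either side with elements of ${\rm PGL}(2,O_v)$. In this section we therefore take $K$ complete, with valuation ring $O$ and uniformizer $\pi$, and so large that the finitely many points we use are rational. We extend $v$ to $K(x)$ by the Gauss valuation, so that the valuation of a polynomial is the least valuation of its coefficients. Put
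$$f(x)=F(x,1),\qquad g(x)=G(x,1),\qquad W=f'g-fg',\qquad\delta=v(W).$$
The polynomial $W$ vanishes to order $e_c-1$ at each finite point $c$. By Gauss's lemma, in the ring $A=O[[x]]$ we have
\begin{equation}\label{W}
W=w\cdot(\text{unit})\cdot\prod_{c\in\Ram,\ c_v=0}(x-c)^{e_c-1},\qquad w\in O,\quad v(w)=\delta .
\end{equation}
Suppose that $0$ is the only ramification point in its residue class, that it has index $e$, and that $\Phi(0)=0$. Write $f=x^ef_1$. The coefficient of $x^{e-1}$ in \eqref{W} gives
\begin{equation}\label{lead}
v(e)+v(f_1(0))+v(g(0))=\delta .
\end{equation}

In the next five lemmas $\Phi_v$ is not constant and has inseparable degree $q=p^n$. In particular $v(f)=v(g)=0$. Let $D_j=\frac1{j!}\frac{d^j}{dx^j}$ be the Hasse derivatives. They do not decrease $v$, and they act on Laurent series over any ring. Put $\delta_j=v(D_j\Phi)$ for $j\ge1$, so that $\delta_1=\delta$.

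\begin{Lemma}\label{hasse}
We have $\delta_j\ge\delta-v(j)$ for all $j\ge1$, and $\delta_{p^j}\le n-j$ for $0\le j\le n$. In particular $\delta\le n$.
\end{Lemma}
\begin{proof}
The identity $D_{j-i}D_i=\binom jiD_j$ gives $\delta_i\le v\binom ji+\delta_j$ for $1\le i\le j$. The first claim is the case $i=1$. Write $\Phi_v=\Psi(x^q)$ with $\Psi'\ne0$. Then $D_q\Phi_v=\Psi'(x^q)\neq0$, so $\delta_q=0$. The second claim follows because $v\binom q{p^j}=n-j$.
\end{proof}

For a real number $t$ with $0\le t<\delta$, let $i(t)$ be the least $i\ge1$ such that $\delta_i\le t$. By Lemma \ref{hasse} it exists, and
\begin{equation}\label{it}
p^{\lceil\delta-t\rceil}\le i(t)\le p^{\lceil n-t\rceil}.
\end{equation}
Define $W_j(f,g)=gD_jf-fD_jg$. The Leibniz rule applied to $f=\Phi g$ gives
\begin{equation}\label{leibniz}
W_j(f,g)=g\sum_{k=1}^jD_k\Phi\cdot D_{j-k}g .
\end{equation}
So for $i=i(t)$ we have $v(W_j(f,g))>t$ when $j<i$, and $v(W_i(f,g))=\delta_i$. Choose $\gamma\in O$ with $v(\gamma)=\delta_i$, and define the nonzero polynomial
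$$Z_t=\bigl(W_i(f,g)/\gamma\bigr)_v\in k(v)[x].$$
Acting on $(f,g)$ by ${\rm GL}(2,O)$ multiplies every $W_j(f,g)$ by a unit. Hence it changes neither $i(t)$ nor the zeros of $Z_t$. The construction also commutes with translations of $x$ by elements of $O$.

\begin{Lemma}\label{degree}
We have $\deg Z_t\le2d-2i(t)$.
\end{Lemma}
\begin{proof}
Let $i=i(t)$. Modulo $\gamma\pi$, the polynomial
$$f(y)g(x)-f(x)g(y)=\sum_{j\ge1}W_j(f,g)(x)\,(y-x)^j$$
equals $(y-x)^iC(x,y)$, where $C(x,x)\equiv W_i(f,g)$. Up to sign $(y-x)^i$ is monic in each variable, so $C$ has degree at most $d-i$ in each variable modulo $\gamma\pi$.
\end{proof}

For an $O$-module $M\cong\bigoplus_jO/(a_j)$ of finite length, put
$$\ell(M)=\sum_jv(a_j),\qquad N_M(t)=\#\{j: v(a_j)>t\}.$$
Then $\ell$ is additive in exact sequences, and $\ell(M/bM)=\int_0^{v(b)}N_M(t)\,dt$ for $b\in O$. We write $y^+=\max(y,0)$. The next lemma replaces the double zero argument of \cite{SzT}.

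\begin{Lemma}\label{double}
Suppose that $f=x^ru$ with $r\ge0$ and $u\in O[x]$, and let $M=A/(u,g)$. Then for $0\le t<\delta$
$$2N_M(t)+(r-i(t))^+\le\ord_0Z_t .$$
\end{Lemma}
\begin{proof}
Let $i=i(t)$, $s=\ord_0g_v$ and $N=N_M(\delta_i)$, so that $N\ge N_M(t)$. By Weierstrass division $A/(g)$ is free of rank $s$ over $O$, and $M$ is the cokernel of multiplication by $u$ on it. Let $C$ be the ideal generated by $u$ in $A/(g,\gamma\pi)$. The Smith normal form shows that $C/\pi C$ has dimension $s-N$ over $k(v)$. Since $C$ is a cyclic $A$-module, Nakayama's lemma shows that the elements $x^ju$ with $0\le j<s-N$ generate it over $O$. Hence there are a monic $g_1\in O[x]$ of degree $s-N$ and an element $u_1\in A$ with
$$g_1u\equiv gu_1\pmod{\gamma\pi}.$$

Let $\overline O=O/(\gamma\pi)$. Both $g$ and $g_1$ have nonzero reduction, so they are invertible in $\overline O((x))$. In this ring $\Phi=f/g=x^ru_1/g_1$, and $D_j\Phi=0$ for $0<j<i$. Applying \eqref{leibniz} to both fractions, we obtain
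$$g_1^2\,W_i(f,g)=g^2\,W_i(x^ru_1,g_1)\quad\text{in }\overline O[[x]].$$
The left side is divisible by $\gamma$, and $g$ is not a zero divisor modulo $\gamma$. So the coefficients of $W_i(x^ru_1,g_1)$ lie in $\gamma\overline O\cong k(v)$. This series is also divisible by $x^{(r-i)^+}$. Dividing by $\gamma$ and comparing orders in $k(v)[[x]]$ gives
$$2(s-N)+\ord_0Z_t\ge2s+(r-i)^+.\qedhere$$
\end{proof}

\begin{Lemma}\label{DR}
In the situation of \eqref{lead}, let $\mu$ be the least valuation of the coefficients of $1,x,\dots,x^{e-1}$ in $g$. Then $v(g(0))-\mu\le\lfloor\log_p(e-1)\rfloor$.
\end{Lemma}
\begin{proof}
Let $b=\lfloor\log_pe\rfloor$. By Lemma \ref{hasse} and \eqref{leibniz}, $v(D_jf-\Phi D_jg)\ge\delta-b$ for $0\le j\le e$. Hence
$$v(D_ef\cdot D_jg-D_jf\cdot D_eg)\ge\delta-b\qquad(0\le j<e).$$
At $x=0$ this polynomial takes the value $f_1(0)\,(D_jg)(0)$. So $v(f_1(0))+\mu\ge\delta-b$, and \eqref{lead} gives $v(g(0))-\mu\le b-v(e)$. If $e$ is a power of $p$ the right side is zero. Otherwise $b=\lfloor\log_p(e-1)\rfloor$.
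\end{proof}

We can now bound the contribution of one residue class to the resultant.

\begin{Lemma}\label{local}
Suppose that no ramification point other than possibly $0$ reduces to $0$, and let $e\ge1$ be the ramification index at $0$. Then $M=A/(f,g)$ satisfies
$$2\ell(M)\le\int_0^\delta\ord_0Z_t\,dt+(e-1)(n+\sigma_n).$$
\end{Lemma}
\begin{proof}
If $e=1$, then $w\in(f,g)$ by \eqref{W}. So $\ell(M)=\int_0^\delta N_M(t)\,dt$, and Lemma \ref{double} with $r=0$ gives the result.

Let $e\ge2$ and $E=e-1$. Acting by ${\rm GL}(2,O)$, we may assume that $f=x^ef_1$. With $\mu$ as in Lemma \ref{DR}, put
$$\varphi=v(g(0)),\qquad\psi=v(f_1(0)),\qquad\theta=\varphi-\mu\ge0 .$$
By \eqref{lead} we have $\varphi+\psi\le\delta$, and so $\mu\le\delta-\theta$.

Let $M'=A/(xf_1,g)$. Since $g(0)\ne0$, multiplication by $x^E$ gives an exact sequence
$$0\longrightarrow M'\longrightarrow M\longrightarrow A/(x^E,g)\longrightarrow0,$$
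and $\ell(A/(x^E,g))=E\varphi$. The element $W/x^E=(ef_1+xf_1')g-xf_1g'$ lies in $(xf_1,g)$, so $w$ annihilates $M'$. Choose $b\in O$ with $v(b)=\mu$. Then
\begin{equation}\label{l1}
\ell(M)=E\varphi+\ell(M'/bM')+\int_\mu^\delta N_{M'}(t)\,dt .
\end{equation}

We compare $M'$ with $M$ modulo $b$. In $\overline A=A/(b)$ we can write $g=x^eg_1$, and $x$ is not a zero divisor. Therefore
\begin{align*}
\ell(M/bM)&=e\mu+\ell(\overline A/(f_1,g_1)),\\
\ell(M'/bM')&=\mu+\ell(\overline A/(f_1,x^Eg_1))\le\mu+\ell(\overline A/(f_1,g_1))+\ell(\overline A/(f_1,x^E)).
\end{align*}
The last module is a quotient of both $A/(b,x^E)$ and $A/(f_1,x^E)$. So its length is at most $E\min(\mu,\psi)\le E(\mu+\psi)/2$. Hence
\begin{equation}\label{l2}
\ell(M'/bM')\le\int_0^\mu N_M(t)\,dt-E\mu+\frac{E(\mu+\psi)}2 .
\end{equation}
Insert \eqref{l2} in \eqref{l1}, and note that $2\theta+\mu+\psi=\theta+\varphi+\psi\le\theta+\delta$. Then apply Lemma \ref{double}, with $r=0$ for $t<\mu$ and with $r=E$ for $t\ge\mu$. We find
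\begin{align*}
2\ell(M)-\int_0^\delta\ord_0Z_t\,dt
&\le E\delta+E\theta-\int_\mu^\delta(E-i(t))^+dt\\
&\le E\delta+\int_{\delta-\theta}^\delta\min(E,i(t))\,dt\\
&\le En+\int_{n-\theta}^np^{\lceil n-t\rceil}dt .
\end{align*}
In the last step we bounded the integrand by $E$ on $[\delta-\theta,n-\theta]$, an interval of length $n-\delta$, and by \eqref{it} for $t\ge n-\theta$.

Finally let $k=\min(n,\lfloor\log_pE\rfloor)$. We have $\theta\le k$, by Lemma \ref{DR} and because $\theta\le\delta\le n$. So the last integral is at most $p+\dots+p^k=p^k\sigma_k\le E\sigma_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
a) Choose an $O$-basis $F_1,G_1$ of $(KF+KG)\cap O[X,Y]$. This module is saturated, so the reductions of $F_1$ and $G_1$ are linearly independent. Thus $\Psi=[F_1:G_1]$ has nonconstant reduction, and $\Psi=\tau\circ\Phi$ for some $\tau\in{\rm PGL}(2,K)$.

Fix $y=[\alpha:\beta]\in\PL(k(v))$. If $c\in\Ram$ and $\Psi(c)_v=y$, then the nonzero form $\beta(F_1)_v-\alpha(G_1)_v$ vanishes to order at least $e_c$ at $c_v$. By (R), the sum of $e_c$ over all such $c$ is at most $d$. On the other hand, the Riemann--Hurwitz formula gives
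$$\sum_{c\in\Ram}e_c=2d-2+\#\Ram>2d .$$
So $\Psi$ has three branch points with distinct reductions. Their preimages under $\tau$ are branch points of $\Phi$, and have distinct reductions by (B). The group ${\rm PGL}(2,O)$ is transitive on such triples, and $\tau$ is determined by its values at three points. Hence $\tau\in{\rm PGL}(2,O)$, and $\Phi_v$ is not constant.

b) Change the source coordinate so that $\infty$ is not a common zero of $F_v$ and $G_v$. Then one of $f,g$, say $g$, has degree $d$ and unit leading coefficient. Up to a unit, $\Res(F,G)$ is the determinant of multiplication by $f$ on $O[x]/(g)$. Therefore
$$v(\Res\Phi)=\ell\bigl(O[x]/(f,g)\bigr)=\sum_c\ell\bigl(O[[x-c]]/(f,g)\bigr),$$
where $c\in O$ runs through lifts of the common zeros of $f_v$ and $g_v$. We choose $c$ to be a ramification point whenever its residue class contains one. By (R), Lemma \ref{local} applies at each $c$. Adding up, and using Lemma \ref{degree} and $\sum(e_c-1)\le2d-2$, we obtain
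$$v(\Res\Phi)\le\int_0^\delta(d-i(t))\,dt+(d-1)(n+\sigma_n).$$
By \eqref{it}, and because $\delta\le n$ and $q\le d$,
$$\int_0^\delta(d-i(t))\,dt\le\int_0^\delta\bigl(d-p^{\lceil t\rceil}\bigr)dt\le\sum_{j=1}^n(d-p^j)=nd-q\sigma_n .$$
These two inequalities give \eqref{bound}.

c) We may assume that $c=0$ and $\Phi(0)=0$. By S.G.R., $g$ is a unit of $A$. Any ramification point $c'$ with $c'_v=0$ then has $\Phi(c')_v=0$, and so $\Phi(c')=0$ by (B). Let $y$ run through the zeros of $f$ with $y_v=0$. Up to units of $A$,
$$f=\prod_y(x-y)^{e_y},\qquad W=w\prod_y(x-y)^{e_y-1}.$$
Computing the coefficient of $x^{e_c-1}$ in $W$ from each of these formulas gives
$$v(e_c)+\sum_{y\ne0}e_yv(y)=\delta+\sum_{y\ne0}(e_y-1)v(y).$$
So $v(e_c)+\sum_{y\ne0}\langle c,y\rangle=\delta$, which is at most $n$ by Lemma \ref{hasse}. Every $c'\in\Ram\setminus\{c\}$ with $\langle c,c'\rangle>0$ occurs among the $y$.
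\end{proof}

\section{Some extremal examples}

We treat the two cases of Theorem \ref{sharp} together. In case I) put $\eps=0$. In case II) put $\eps=1$ and $m=1$. Let
$$a=q+\eps,\qquad\nu=a/m,\qquad\nu_0=q/m=\nu-\eps,\qquad d=a+mq .$$
Then $v(\nu_0)=n$, and $\nu$ is either not an integer or equal to $q+1$. Consider the Heun operator
$$\HH=z(z-1)(z-\lambda)\left[\frac{d^2}{dz^2}-\Bigl(\frac{\nu-1}z+\frac q{z-1}+\frac q{z-\lambda}\Bigr)\frac d{dz}\right]+q(q+\nu)z .$$
With $h_j=j(q+\nu-j)$, for any exponent $j$ we have
\begin{equation}\label{tri}
\HH z^j=(j-q)(j-q-\nu)z^{j+1}+(1+\lambda)h_jz^j+\lambda j(j-\nu)z^{j-1}.
\end{equation}
So $\HH$ acts by tridiagonal matrices on the span of $1,z,\dots,z^q$ and on the span of $z^\nu,\dots,z^{\nu+q}$. The substitution $j\mapsto q+\nu-j$ matches their diagonal entries, and also the products of their opposite off-diagonal entries. Hence they have the same characteristic polynomial $\chi(\lambda,h)\in\Z_{(p)}[\lambda,h]$, monic in $h$. Moreover
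$$\chi(0,h)=\prod_{l=0}^q(h-h_l),$$
and $h_0,\dots,h_q$ are distinct.

The coefficient of $z^{j+1}$ in \eqref{tri} is a nonzero rational number for $0\le j<q$. Solving for the coefficients from the top down, we find a monic polynomial $Q\in\Q[\lambda,h][z]$ of degree $q$ such that $\HH Q=hQ$ whenever $\chi(\lambda,h)=0$. Put
$$\Theta(\lambda,h)=\frac{Q(0)^{a-m}\bigl(Q(1)Q(\lambda)\bigr)^{mq}}{(\Disc Q)^m}.$$
Up to sign, this is the $m$-th power of a critical value of the master function of \cite{Varchenko}.

\begin{Lemma}\label{heun}
Let $\lambda,h\in\overline\Q$ with $\lambda\ne0,1$ and $\chi(\lambda,h)=0$. Let $P\neq0$ be a polynomial of degree at most $q$ with $\HH(z^\nu P)=hz^\nu P$. Then $Q(0)Q(1)Q(\lambda)\Disc Q\ne0$, the map
$$\Phi(x)=x^aP(x^m)/Q(x^m)$$
has degree $d$, and its polynomial $W$ is proportional to $x^{a-1}(x^m-1)^q(x^m-\lambda)^q$.
\end{Lemma}
\begin{proof}
In both tridiagonal matrices the entries next to the diagonal are nonzero. So the first and last coordinates of an eigenvector are nonzero. Thus $\deg P=q$ and $P(0)Q(0)\ne0$. The exponents of the equation $\HH y=hy$ at $1$ and at $\lambda$ are $0$ and $q+1$. As $\deg Q=q$, it follows that $Q(1)Q(\lambda)\ne0$.

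The solutions $Q$ and $z^\nu P$ are independent. By Abel's formula their Wronskian is a nonzero multiple of $z^{\nu-1}(z-1)^q(z-\lambda)^q$. It does not vanish at the roots of $Q$, so these roots are simple and are not roots of $P$. Now substitute $z=x^m$.
\end{proof}

\begin{Lemma}\label{reduction}
Suppose in addition that $\lambda$, $\lambda-1$ and $h$ are $v$-units. Then $P$ can be scaled so that $\Phi_v=x^q$ and $\Phi$ has C.G.R. at $v$, and then
$$v(\Res\Phi)=dn-a\,v(a)+v(\Theta(\lambda,h)).$$
\end{Lemma}
\begin{proof}
Scale $P$ and choose a constant $\beta$ so that $f=x^aP(x^m)$ and $g=\beta Q(x^m)$ both have Gauss valuation $0$. Then
$$W=w\,x^{a-1}(x^m-1)^q(x^m-\lambda)^q,\qquad w=a\alpha\beta,$$
where $\alpha$ is the leading coefficient of $P$. Since $p\nmid m$, condition (R) holds, and $v(w)=\delta$.

Let $c$ be a ramification point other than $0$ and $\infty$. Evaluate $\HH y=hy$ at $z=c^m\in\{1,\lambda\}$, for both solutions $y$. Since $h$ is a unit, there is a unit $u_c$ with
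\begin{equation}\label{hopital}
f(c)=qu_cf'(c),\qquad g(c)=qu_cg'(c).
\end{equation}
Applying \eqref{lead} after integral changes of coordinates, we get
\begin{equation}\label{sandwich}
n\le\min\{v(f(c)),v(g(c))\}\le\delta .
\end{equation}
By Lemma \ref{hasse}, $\Phi_v$ is therefore a rational function of $x^q$ (trivially so if it is constant). Now $\Phi_v=x^q\rho(x^m)$ with $\rho=z^\eps P_v/(\beta Q)_v$. As $p\nmid m$, the function $\rho$ is constant or has inseparable degree at least $q$. By \eqref{hopital}, both $P_v$ and $(\beta Q)_v$ vanish at $1$ and at $\lambda_v$, so $\deg\rho\le q+\eps-2<q$. Hence $\rho$ is a nonzero constant. After multiplying $P$ by a unit we have $\Phi_v=x^q$.

Lemma \ref{hasse} and \eqref{sandwich} now give $\delta=n$. So one of $f'(c),g'(c)$ is a unit, while $f_v$ and $g_v$ vanish at $c_v$. Therefore
$$\Phi(c)_v=[f'(c):g'(c)]_v=\Phi_v(c_v)=c_v^q .$$
The equality $\Phi(c)_v=c_v^q$ also holds for $c=0,\infty$. Thus (R) implies (B).

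Finally let $\xi$ run through the $mq$ roots of $g$. We have $\Res(F,G)=\pm\alpha^a\beta^d\prod_\xi f(\xi)$ and
$$f(\xi)=-\frac{W(\xi)}{g'(\xi)}=-\frac{w\,\xi^{a-m}(\xi^m-1)^q(\xi^m-\lambda)^q}{\beta m\,Q'(\xi^m)}.$$
Hence $\Res(F,G)=\pm w^da^{-a}m^{-mq}\,\Theta(\lambda,h)$.
\end{proof}

It remains to find $\lambda$ and $h$ for which $v(\Theta)$ is large. We do this by averaging over branches of the curve $\chi=0$ at $\lambda=0$. Since $h_l\equiv l(\eps-l)\pmod p$, the number $h_l$ is a unit exactly when $l$ lies in the nonempty set
$$\Lambda=\{l:\ 0<l<q,\ l\not\equiv0,\eps\pmod p\}.$$
Let $\eta_l\in\Q[[\lambda]]$ be the root of $\chi$ with constant term $h_l$. Let $\Theta_l\in\Q$ be the first nonzero coefficient of the Laurent series $\Theta(\lambda,\eta_l)$.

\begin{Lemma}\label{average}
The mean of $v(\Theta_l)$ over $l\in\Lambda$ is the integer $\kappa=mq(n+\sigma_n)+\eps nq$.
\end{Lemma}
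\begin{proof}
Fix $l\in\Lambda$, put $r=q-l$ and $h=\eta_l$, and write $Q=\sum b_jz^j$ with $b_j\in\Q[[\lambda]]$. By \eqref{tri}, at $\lambda=0$ we have $Q=z^lQ_1(z)$, with $Q_1$ monic of degree $r$ and $Q_1(0)\ne0$. For $j<l$ the series $(1+\lambda)h_j-\eta_l$ is invertible. The coefficient of $z^j$ in $\HH Q=hQ$ then shows, by induction on $j$, that $\lambda b_{j+1}$ divides $b_j$. Hence $\lambda^{-l}Q(\lambda z)$ specializes at $\lambda=0$ to $Q_1(0)Q_2(z)$, with $Q_2$ monic of degree $l$.

Passing to the limit in $\HH Q=hQ$, we see that $Q_1$ and $Q_2$ are monic solutions of degree $N$ of equations
$$z(z-1)y''-\bigl(B(z-1)+qz\bigr)y'+\text{const}\cdot y=0,$$
with $(N,B)=(r,\nu-1+q-2l)$ and $(N,B)=(l,\nu-1)$ respectively. In both cases $B+q-N+1=\nu+r$, and the numbers $B-j$ and $\nu+r-j$ are nonzero for $0\le j<N$. The monic solution is therefore unique, and is proportional to the Jacobi polynomial $P_N^{(-B-1,-q-1)}(1-2z)$. The classical formulas for Jacobi polynomials \cite[Chapter IV and Theorem 6.71]{Szego}, which are rational identities in the parameters, give
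\begin{gather*}
y(0)=\pm\prod_{j=0}^{N-1}\frac{B-j}{\nu+r-j},\qquad y(1)=\pm\prod_{j=0}^{N-1}\frac{q-j}{\nu+r-j},\\
\Disc y=\pm\prod_{j=0}^{N-1}\frac{(j+1)^{j+1}(B-j)^j(q-j)^j}{(\nu+r-j)^{N-1+j}}.
\end{gather*}
With $L(x)=x\,v(x)$ for $x\in\Q^*$, it follows that
\begin{multline}\label{selberg}
B\,v(y(0))+q\,v(y(1))-v(\Disc y)\\
=\sum_{j=0}^{N-1}\bigl[L(B-j)+L(q-j)-L(j+1)-L(\nu+r-j)\bigr].
\end{multline}
The lowest terms in $\lambda$ of $Q(0)$, $Q(1)$, $Q(\lambda)$ and $\Disc Q$ are respectively
$$\lambda^lQ_1(0)Q_2(0),\quad Q_1(1),\quad\lambda^lQ_1(0)Q_2(1),\quad\lambda^{l(l-1)}Q_1(0)^{2l}\Disc Q_1\Disc Q_2 .$$
So $v(\Theta_l)/m$ is the sum of the expressions \eqref{selberg} for $Q_1$ and $Q_2$, that is,
\begin{equation}\label{sum}
\begin{split}
\frac{v(\Theta_l)}m={}&2\Bigl(\sum_{j=1}^q-\sum_{j=1}^l-\sum_{j=1}^r\Bigr)L(j)\\
&+\Bigl(\sum_{j=-l}^{-1}+\sum_{j=-l}^{r-l-1}-\sum_{j=r-l+1}^r-\sum_{j=1}^r\Bigr)L(\nu_0+\eps+j).
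\end{split}
\end{equation}

Let $s$ run through $p,p^2,\dots,q$. In the first line of \eqref{sum}, $v(j)$ is the number of $s$ dividing $j$. In the second line $|\eps+j|<q$ and $v(\nu_0)=n$, so $v(\nu_0+\eps+j)$ is the number of $s$ dividing $\eps+j$. We compute the contribution of a fixed $s$. For integers $x$ put
$$T(x)=x(x+1)/2,\qquad\Gamma(x)=sT(\lfloor x/s\rfloor)+\nu_0\lfloor x/s\rfloor .$$
Then $\Gamma(x)-\Gamma(x-1)$ equals $\nu_0+x$ if $s\mid x$, and is zero otherwise. Write $l=s\alpha+l'$ with $\eps<l'<s$, and put
$$\beta=q/s-1-\alpha,\qquad u=\beta-\alpha,\qquad\tau=s+\eps-2l'.$$
Then $\lfloor r/s\rfloor=\beta$, $\eps+r-l=su+\tau$ and $|\tau|<s$. The first line of \eqref{sum} contributes $2s(\alpha+1)(\beta+1)$. The second contributes
$$\Gamma(\eps)+\Gamma(\eps-1)-2\Gamma(\eps-l-1)-2\Gamma(\eps+r)+\Gamma(su+\tau)+\Gamma(su+\tau-1),$$
where
\begin{gather*}
\Gamma(\eps)+\Gamma(\eps-1)=(\eps-1)\nu_0,\\
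\Gamma(\eps-l-1)=sT(\alpha)-\nu_0(\alpha+1),\qquad\Gamma(\eps+r)=sT(\beta)+\nu_0\beta .
\end{gather*}
The involution $l'\mapsto s+\eps-l'$ preserves $\Lambda$, fixes $\alpha$ and $\beta$, and changes the sign of $\tau$. On each of its orbits, the mean of $\Gamma(su+\tau)+\Gamma(su+\tau-1)$ is
$$\Gamma(su)+\Gamma(su-1)=su^2+\nu_0(2u-1).$$
Adding all terms, the mean contribution of $s$ on each orbit is
$$s(\alpha+\beta+2)+\eps\nu_0=q+s+\eps\nu_0 .$$
The sum over $s$ is $nq+q\sigma_n+\eps n\nu_0=\kappa/m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
By Hensel's lemma over the complete local ring $\Z_p[[\lambda]]$, the polynomial $\chi$ has a monic factor $\chi_1\in\Z_p[[\lambda]][h]$ with $\chi_1(0,h)=\prod_{l\in\Lambda}(h-h_l)$. Its constant term is a unit, and its roots in $\Q_p[[\lambda]]$ are the $\eta_l$ with $l\in\Lambda$.

By Lemma \ref{heun} and the Nullstellensatz, $\Theta$ is a unit of $\Q[\lambda^{\pm1},(\lambda-1)^{-1},h]/(\chi)$. Let $\mathcal E=\Z_p[[\lambda]][1/(p\lambda)]$. The norm of $\Theta$ from $\mathcal E[h]/(\chi_1)$ to $\mathcal E$ is then a unit of $\mathcal E$. So it has the form $p^i\lambda^jU$ with $U\in\Z_p[[\lambda]]^*$. Its first nonzero coefficient is $\prod_{l\in\Lambda}\Theta_l$, and Lemma \ref{average} gives $i=\kappa\cdot\#\Lambda$.

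Give $\Z_p[[\lambda]]$ the valuation defined by the prime element $p$, and extend it to a splitting field of $\chi_1$. For this valuation $\lambda$, $\lambda-1$ and the roots of $\chi_1$ are units, and the norm above has valuation $\kappa\cdot\#\Lambda$. Hence for some root $h$ of $\chi_1$ the element $\Theta(\lambda,h)$ has valuation at least $\kappa$. The ring
$$\mathcal C=\Z_{(p)}\bigl[\lambda^{\pm1},(\lambda-1)^{-1},h^{\pm1},p^{-\kappa}\Theta(\lambda,h)\bigr]$$
is thus contained in a valuation ring in which $p$ is not invertible. So it is faithfully flat and of finite type over $\Z_{(p)}$. Any such algebra maps to a quasi-finite faithfully flat $\Z_{(p)}$-algebra \cite[17.16.2]{EGA}, and hence to the valuation ring of a number field at a place $v$ above $p$.

The images of $\lambda$ and $h$ satisfy the hypotheses of Lemma \ref{reduction}, with $v(\Theta)\ge\kappa$. The resulting map has $2m+2$ ramification points, has C.G.R., reduces to $x^q$, and satisfies
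$$v(\Res\Phi)\ge dn-a\,v(a)+\kappa .$$
In case I) the right side is $(d-q)(2n+\sigma_n)$. In case II) it is $(4q+1)n+q\sigma_n$. This is the right side of \eqref{bound} for $d=2q+1$, so equality holds by Theorem \ref{main}.
\end{proof}

\section{Further examples and applications}

\begin{Ex}\label{E1}
Let $p<d$. If $p\nmid d$, take
$$\Phi(x)=\frac{dx^p-px^d}{d-p},$$
which for $(p,d)=(3,4)$ is the example of \cite{CPT}. The ramification points are $0$, $\infty$ and the $(d-p)$-th roots of unity, and each is sent to its $p$-th power.

If $p\mid d$, take
$$\Phi(x)=x^p+px^{p+1}+px^{p+1-d}.$$
Here $x^{d-p}\Phi'(x)/p$ reduces to $x^d+x^{d-1}+1$, which has $d$ distinct nonzero roots. The corresponding ramification points $c$ satisfy $\Phi(c)_v=c_v^p$. The remaining ones lie in $\{0,\infty\}$ and are sent to $\infty$.

In both cases $\Phi$ has degree $d$, at least three ramification points and C.G.R. It does not have S.G.R., since $\Phi_v=x^p$.
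\end{Ex}

\begin{Ex}\label{E2}
Let $p\mid d$ and $d\ge5$. Choose $e\in\{2,3\}$ prime to $p$, and take $\Phi(x)=x^e(x-d)^{d-e}$. Then $\Phi_v=x^d$, so $\Phi$ has S.G.R. and $n=v(d)$. The ramification points are $0,d,e,\infty$. The branch points are $0$, $\infty$ and a unit, so (B) holds. But $\langle0,d\rangle=n$. So (R) fails, and equality holds in Theorem \ref{main} c) for $c=0$. For $(p,d)=(2,4)$ the same conclusions hold for the map $x^2(x-2)^2$ considered in \cite{CPT}.
\end{Ex}

\begin{proof}[Proof of Corollary \ref{uniform}]
By Theorem \ref{main} a) and b), $v(\Res\Phi)\le(2n+\sigma_n)d$. Both bounds follow, because $\sigma_n\le\min(n,2)$ and $n\le\lfloor\log_pd\rfloor=v(\lcm(1,\dots,d))$. For the maps of Theorem \ref{sharp} I),
$$\frac{v(\Res\Phi)}{d\log_pd}\ge\frac{2m}{m+1}\cdot\frac n{n+\log_p(m+1)}.$$
This is arbitrarily close to $2$ when we take first $m$ and then $n$ large.
\end{proof}

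\begin{proof}[Proof of Corollary \ref{range}]
a) Suppose that $p\ge d$ and that $\Phi$ has C.G.R. By Theorem \ref{main} a), $\Phi_v$ is not constant. If it is inseparable, then $\deg\Phi_v\ge p\ge d$. If it is separable, then \eqref{bound} gives $v(\Res\Phi)=0$. For $p<d$ see Example \ref{E1}.

b) Assume S.G.R. and (B). Then $q$ divides $d$. So if $p\nmid d$ we have $n=0$, and Theorem \ref{main} c) gives (R). The proof of c) shows that two colliding ramification points lie in the same fiber, which is impossible for $d=3$. Example \ref{E2} covers all other pairs $(p,d)$.
\end{proof}

\begin{Rem}
In \cite{CPT} the number of $K$-rational preperiodic points of $\Phi$ is bounded in terms of $d$, $[K:\Q]$ and $\#S$. The assumptions are that, at every finite place outside the finite set $S$, the map has C.G.R. and nonconstant reduction. By Theorem \ref{main} a), the second assumption can be omitted whenever $\#\Ram\ge3$.
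\end{Rem}

\end{document}
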